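\documentclass[a4paper,12pt]{amsart}
\usepackage{fullpage,amssymb,amsthm,mathtools}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\p}{\partial}
\newcommand{\He}{\mathsf{H}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}
\title{Hyper-Lagrangians, Painlev\'e potentials and the classification of Joyce structures in dimension four}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A Joyce structure on a complex manifold $M$ is a meromorphic complex hyper-K\"ahler metric on $X=TM$ with symmetries suggested by Donaldson--Thomas theory. We determine all Joyce structures for which $X$ has dimension four, with no assumption on their growth or on their poles. Apart from two elementary families, each is the metric of a Newton equation whose leading term is one of ten Painlev\'e potentials, and $M$ is then locally a space of quadratic differentials with its period coordinates.

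In any dimension, we show that a non-trivial Joyce structure which is fibrewise rational on the universal extension of a simple abelian variety has a projectable hyper-Lagrangian foliation in the sense of Dunajski and Moy. The metrics with such a foliation are identified with flat systems of time-dependent Hamiltonians which are quadratic in the momenta.
\end{abstract}
\maketitle

\section{Introduction}

In \cite{B3} Bridgeland introduced Joyce structures as a way to turn the Donaldson--Thomas invariants of a $CY_3$ category into geometry on its space $M$ of stability conditions. By \cite{BS} this geometry is a complex hyper-K\"ahler metric on $X=TM$. It is given by a solution $W$ of Pleba\'nski's second heavenly equations \cite{P}, whose Hessian along the fibres is meromorphic, periodic, homogeneous and odd.

The main source of coupled examples is isomonodromy for rank two connections, with $M$ a space of quadratic differentials \cite{BM,B2,BDM,Mo,Z}. In genus zero, ten of these spaces are surfaces, and they correspond to the ten isomonodromy problems of the Painlev\'e equations \cite{BDM}. Dunajski and Moy \cite{DM} constructed the metrics for the $A_{2n}$ singularities. They found that these, like the metrics of \cite{B2}, carry a further structure which the axioms do not mention.

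\begin{defn}[\cite{DM}]
A hyper-Lagrangian foliation $\cB$ of $X$ is a foliation which is Lagrangian for all three K\"ahler forms. It is projectable if $\pi:X\to M$ maps it to a Lagrangian foliation of $M$.
\end{defn}

They proved that in dimension four such a foliation linearises the heavenly equation, and that for a Joyce structure it produces an elliptic function. They asked whether the linearisation persists in higher dimensions.

The constructions just cited lead from an isomonodromy problem to a Joyce structure. The aim of this article is to go the other way. We show that in dimension four the foliation, the elliptic curves and the ten spaces of quadratic differentials all follow from the axioms, and we obtain a complete list of Joyce structures.

The article is organised as follows. Conventions are fixed in \S\ref{s2}, where a complex hyper-K\"ahler structure is encoded in a pencil of closed $2$-forms $\Omega(\lambda)$. In \S\ref{s3} we find the general metric with a projectable hyper-Lagrangian foliation.

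\begin{thm}\label{thmA}
A complex hyper-K\"ahler manifold of dimension $4n$ has, locally, a projectable hyper-Lagrangian foliation if and only if there are local coordinates $(t^i,q^a,p_a,v_a)$ in which
\begin{equation}\label{pencil}
\Omega(\lambda)=dP_a\wedge dq^a-dH_i(t,q,P,\lambda)\wedge dt^i,\qquad P=\lambda p+v.
\end{equation}
Here $H_1,\dots,H_n$ are polynomials in $(P,\lambda)$ of degree at most two which satisfy
\begin{equation}\label{flat}
\p_{t^i}H_j-\p_{t^j}H_i+\p_PH_i\cdot\p_qH_j-\p_qH_i\cdot\p_PH_j=0,
\end{equation}
and the functions $E_i=\lim_{\lambda\to\infty}\lambda^{-2}H_i(t,q,\lambda p,\lambda)$ satisfy $\det(\p E/\p p)\ne0$. Every such system of Hamiltonians occurs.
\end{thm}

For $n=1$ there is no equation left to solve. For even $n$ the system (\ref{flat}) contains the general heavenly system in dimension $2n$ (Remark \ref{nolin}), so the linearisation of \cite{DM} cannot extend unless that system is itself linearisable.

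In \S\ref{s4} and \S\ref{s5} we study the poles and the growth of $W$. In dimension four the outcome is that a Joyce structure is either uncoupled or \emph{algebraic}. The latter means that the metric is rational on each fibre of $TM/\Z^{2n}$, regarded as the universal vector extension of an abelian variety $\cA_z$ (Definition \ref{defalg}). Algebraic structures are treated in all dimensions in \S\ref{s6}.

\begin{thm}\label{thmB}
Suppose that a non-trivial Joyce structure is algebraic, and that $\cA_z$ is simple for very general $z\in M$. Then the Hodge bundle $\cF\subset TM$ is integrable, and $X$ has a projectable hyper-Lagrangian foliation over $\cF$.
\end{thm}

The classification is completed in \S\ref{s7}. Each row of Table \ref{tab} gives a potential $V(t,q)$, a vector field $\cE$ and a curve $\cC$. In the first nine rows $\cC=\CP^1$ with coordinate $\xi$, and the second column lists the pole orders of the quadratic differential $2(E-V)dq^2$. In the last row $\cC$ is the elliptic curve $\C/(\Z+t\Z)$, and the pole orders refer to $\cC/\pm1$. We put $p=\sqrt{2(E-V)}$ and write $\Sigma$ for the elliptic curve on which $p\,dq$ is defined.

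\begin{table}[ht]
\[
\begin{array}{c|c|c|c|c}
 &\text{poles}&\xi&V&\cE\\ \hline
\mathrm{I}&7&q&q^3+tq&(4t\p_t+2q\p_q)/5\\
\mathrm{II}&8&q&(q^2+t)^2&(2t\p_t+q\p_q)/3\\
\mathrm{II}'&5,1&q^2&(q^2+t)^2&(2t\p_t+q\p_q)/3\\
\mathrm{IV}&6,1&q^2&q^2(q^2+t)^2&(2t\p_t+q\p_q)/4\\
\mathrm{III}(D_8)&3,3&e^q&e^{2t}\cosh q&\p_t\\
\mathrm{III}(D_7)&4,3&e^q&e^{2t}(e^{2q}+e^{-q})&\p_t\\
\mathrm{III}(D_6)&4,4&e^q&e^{2t}\cosh 2q&\p_t\\
\mathrm{V}_{\rm deg}&3,1,1&\cosh q&e^{2t}\cosh q&\p_t\\
\mathrm{V}&4,1,1&\cosh q&e^{2t}\cosh 2q&\p_t\\
\mathrm{VI}&1,1,1,1&&0&0
\end{array}
\]
\caption{The Painlev\'e potentials.}\label{tab}
\end{table}

\begin{thm}\label{thmC}
Let $M$ be a complex surface with a Joyce structure. Over a non-empty open subset of $M$, and up to a constant factor in $\Omega(\lambda)$, the structure is one of the following. In {\rm(1)} and {\rm(2)}, $(s,t)$ are period coordinates and $(x,y)$ are the corresponding fibre coordinates.
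\begin{enumerate}
\item {\rm(Uncoupled.)} $W_x=0$ and $W_y=\alpha(y)/t$, where $\alpha$ is an even meromorphic function of period one.
\item {\rm(Isotrivial.)} For a constant $\tau\notin\mathbb R$, in the fibre coordinates $x$ and $u=y-\tau x$,
\[
W_x=\frac{\beta(u)}{t-\tau s},\qquad
W_u=\frac{\alpha(u)+\beta'(u)(x-Z(u))}{t-\tau s}+\frac{s\,(\beta'(u)^2-\beta(u))}{(t-\tau s)^2}.
\]
Here $\alpha,\beta$ are even elliptic functions for $\Z+\tau\Z$, and $Z$ is a fixed odd meromorphic function with $Z(u+1)=Z(u)$ and $Z(u-\tau)=Z(u)+1$.
\item {\rm(Painlev\'e type.)} The pencil is {\rm(\ref{pencil})} with
\begin{equation}\label{newton}
H=\tfrac12P^2+\lambda^2V+\lambda V_1+V_0 .
\end{equation}
The potential $V$ is taken from Table {\rm\ref{tab}}, and $V_0,V_1$ are rational functions on $\cC$, depending holomorphically on $t$, such that:
\begin{enumerate}
\item $\mathcal L_\cE(dV_k\wedge dt)=k\,dV_k\wedge dt$ for $k=0,1$;
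\item $j^*(dV_k\wedge dt)=(-1)^kdV_k\wedge dt$ for an automorphism $j:q\mapsto\pm q+\mathrm{const}$ of $\cC$ which preserves $V$ and has $j^2=1$, with $j(q)=-q$ in the last row;
\item the residues of $V_1\,dq/p$ on $\Sigma$ do not depend on $(t,E)$.
\end{enumerate}
The functions $(t,E)$ are coordinates on $M$. The period coordinates are the periods of $p\,dq$ over a subgroup of finite index in $H_1(\Sigma,\Z)$.
\end{enumerate}
Conversely, all these data define Joyce structures.
\end{thm}

We know of no earlier classification of Joyce structures, but several ingredients have precedents. In dimension four the metrics of Theorem \ref{thmA} are algebraically special, and such heavenly metrics were found in other coordinates in \cite{FJN,FP}. Bridgeland \cite{B4} associates a time-dependent Hamiltonian system to a Joyce structure with extra Lagrangian data. The Newton forms of the Painlev\'e equations are those of \cite{Ma,T}. The metrics of row VI belong to the family with null homothety found in \cite[\S5]{DM}. The proof of Theorem \ref{thmB} uses a theorem of Ax \cite{Ax}.

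\section{Heavenly equations and Joyce structures}\label{s2}

\subsection{Notation}
Let $z=(s^a,t^a)$, $a=1,\dots,n$, be Darboux coordinates on $M$ with $\omega=dt^a\wedge ds^a$, and let $\theta=(x^a,y^a)$ be the induced fibre coordinates on $X=TM$. Repeated indices are summed. Put
\[
\{f,g\}=f_x\cdot g_y-f_y\cdot g_x,\qquad X_f=\{f,\cdot\}.
\]
A vector field $e$ on $M$ has a vertical lift $\p_e$, a lift $\nabla_e$ which keeps $\theta$ fixed, and a lift $h_e=\nabla_e+X_{\p_eW}$. The heavenly equations say that $[h_e,h_{e'}]=h_{[e,e']}$. For constant $e,e'$ they read
\begin{equation}\label{heav}
\nabla_e\p_{e'}W-\nabla_{e'}\p_eW+\{\p_eW,\p_{e'}W\}\equiv0,
\end{equation}
where $\equiv$ is equality modulo functions on $M$. Only the fibrewise Hessian $\He=(\p^2W/\p\theta\,\p\theta)$ matters, so the first derivatives of $W$ are also taken modulo functions on $M$.

The hyper-K\"ahler structure is equivalent to the pencil of closed $2$-forms
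\begin{equation}\label{Om}
\Omega(\lambda)=\lambda^2\pi^*\omega+\lambda\Omega_1+\Omega(0),\qquad \Omega_1=dx^a\wedge dt^a-dy^a\wedge ds^a,
\end{equation}
whose kernel $D_\lambda$ is spanned by the fields $h_e+\lambda\p_e$. We use the following standard facts \cite{BS,DM,Mo}. A quadratic pencil of closed $2$-forms on a $4n$-manifold, whose kernel is spanned by fields $U_i+\lambda U_i'$ with $(U_i,U_i')$ a frame, defines a complex hyper-K\"ahler structure. Every such structure is locally of the form (\ref{Om}). Any coordinates in which (\ref{Om}) holds admit a potential $W$, and a change of Darboux coordinates on $M$ alters $W$ by a cubic polynomial in $\theta$.

\subsection{Joyce structures}
\begin{defn}
A Joyce structure is given, in local Darboux coordinates called period coordinates, by a solution $W$ of {\rm(\ref{heav})} whose first $\theta$-derivatives are meromorphic on the whole of $TM$, and such that
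\[
\He(z,\theta+\gamma)=\He(z,\theta)\quad(\gamma\in\Z^{2n}),\qquad z\cdot\p_z\He=-\He,\qquad \He(z,-\theta)=-\He(z,\theta).
\]
It is trivial if $\He=0$.
\end{defn}

This is the local form of a meromorphic Joyce structure in the sense of \cite{B4}. We have made constant rescalings and, if $n>1$, passed to a sublattice. In \cite{DM} the function $W$ is itself periodic, which is a stronger condition. The homothety $z\mapsto cz$ and the involution $\iota:\theta\mapsto-\theta$ pull $\Omega(\lambda)$ back to $\Omega(c\lambda)$ and $\Omega(-\lambda)$. We shrink $M$ whenever convenient. In particular no fibre is contained in the polar set.

\section{Hyper-Lagrangians and quadratic Hamiltonians}\label{s3}

\subsection{The normal form}
\begin{proof}[Proof of Theorem \ref{thmA}]
Let $\cB$ be a projectable hyper-Lagrangian foliation. Choose coordinates on $M$ with $\omega=dt^i\wedge dE_i$ and $d\pi(\cB)=\ker dt$, and complete the $t^i$ to a system $(t,q)$ of first integrals of $\cB$. The closed forms $\Omega_1$ and $\Omega(0)$ vanish on the leaves. By the relative Poincar\'e lemma they have primitives $p\,dq-e\,dt$ and $v\,dq-f\,dt$. Thus
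\[
\Omega(\lambda)=dP\wedge dq-dG\wedge dt,\qquad P=\lambda p+v,\quad G=\lambda^2E+\lambda e+f.
\]
Suppose that $U\in\cB$ and $U(P)=0$. The contraction of $U$ with $\Omega(\lambda)$ is $-U(G)\,dt$. It annihilates $D_\lambda$, which surjects onto $TM$, so $U(G)=0$ and $U\in D_\lambda$. Since $D_0\cap D_1=0$, the functions $(t,q,p,v)$ are coordinates, and $(\p_p-\lambda\p_v)G=0$. Hence
\[
\p_vE=0,\qquad\p_pE=\p_ve,\qquad\p_pe=\p_vf,\qquad\p_pf=0.
\]
It follows that $e$ is affine and $f$ is at most quadratic in $v$. Evaluating $G$ at $p=0$ shows that it is a polynomial $H(t,q,P,\lambda)$ of degree at most two in $(P,\lambda)$. Now
\[
\Omega(\lambda)=(dP+\p_qH_i\,dt^i)\wedge(dq-\p_PH_j\,dt^j)-\tfrac12R_{ij}\,dt^i\wedge dt^j,
\]
where $R_{ij}$ is the left side of (\ref{flat}). So (\ref{flat}) says that $\Omega(\lambda)$ has rank $2n$. The matrix $\p E/\p p$ is invertible because $d\pi(\cB)$ has rank $n$.

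Conversely, take such Hamiltonians and write $-\p_qH_i=\lambda^2a_i+\lambda b_i+c_i$ after substituting $P=\lambda p+v$. The kernel of (\ref{pencil}) is spanned by
\begin{equation}\label{lax}
\p_{p_a}-\lambda\p_{v_a},\qquad \p_{t^i}+\p_PH_i\cdot\p_q+(\lambda a_i+b_i)\cdot\p_p+c_i\cdot\p_v .
\end{equation}
These fields are affine in $\lambda$, and their coefficients form a frame since $\p E/\p p$ is invertible. We obtain a hyper-K\"ahler structure, and $\cB=\operatorname{span}\{\p_p,\p_v\}$ is the required foliation.
\end{proof}

\begin{rem}\label{nolin}\rm
Let $n$ be even and let $W(z,\theta)$ be any function of $2n$ variables. Put $t=z$ and $q=\theta$, and let $H_i$ be the pairing of $P$ with the vertical vector field $X_{\p W/\p\theta^i}+\lambda\,\p/\p\theta^i$. Then $E_i=p_i$, and (\ref{flat}) is exactly the heavenly system for $W$.
\end{rem}

\subsection{Newton coordinates}
Let $n=1$, and let $(x,y)$ be the fibre coordinates which belong to $(E,t)$. Then $\cB=\operatorname{span}\{\p_x,h_E\}$, and its integrability gives $W_{xxx}=0$. Define
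\begin{equation}\label{K}
K=-W_{xxy},\qquad\text{so that}\qquad [h_E,\p_y]=K\p_y \mod\cB .
\end{equation}
By (\ref{lax}), $h_E=E_p^{-1}\p_p$, and $\p_y=E_p\p_q$ modulo $\cB$. Hence $K=H_{PP}/E_p^2$.

Suppose that $K\ne0$. A change of $q$ makes $H_{PP}=1$, and a shift of $P$ by a function of $(t,q,\lambda)$ which is affine in $\lambda$ removes the term linear in $P$. This gives (\ref{newton}), for some local functions $V,V_1,V_0$ of $(t,q)$, with
\[
E=\tfrac12p^2+V,\qquad K=p^{-2}.
\]
We call $(t,q,p,v)$ \emph{Newton coordinates}. Along $D_\lambda$ we have $dq=P\,dt$, and modulo $dt$ we have $\Omega(\lambda)=dP\wedge dq$. It follows that the changes of Newton coordinates are given by
\begin{equation}\label{law}
\tilde t=f(t),\qquad\tilde q=\pm\sqrt{f'}\,q+g(t),\qquad\tilde p=\pm p/\sqrt{f'} .
\end{equation}
The substitution $(t,p,v)\mapsto(ct,p/c,v/c)$ also preserves the Newton form. It divides $\Omega(\lambda)$ by $c$ and the potentials by $c^2$.

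In the coordinates $(t,E,q,v)$, with a prime for $\p_q$, the fields (\ref{lax}) give
\begin{equation}\label{frame}
\begin{gathered}
h_E=\p_E,\qquad h_t=\p_t+v\p_q-V_0'\p_v,\\
\p_x=-p^{-1}\p_v,\qquad\p_y=p\,\p_q+p^{-1}(V_t+vV'-pV_1')\p_v .
\end{gathered}
\end{equation}
Introduce the functions $S=\int p\,dq$, $U=V_1+S_t$ and $\Lambda=\int U\,dq/p$ of $(t,E,q)$. The form $\Omega_1$ has the primitive $p\,dq-(pv+V_1)dt=dS-S_E\,dE-(pv+U)dt$. For a suitable constant of integration in $S$ we therefore have
\begin{equation}\label{xy}
y=S_E=\int dq/p,\qquad x=-pv-U .
\end{equation}
The relations $W_{xx}=h_Ey$, $W_{xy}=h_ty$ and $W_{yy}=-h_tx$ integrate to
\begin{equation}\label{W}
W_x=S_{EE}\,x+\Lambda_E,\qquad W_y=U_E\,x-\frac{(x+U)^2}{2p^2}+\Lambda_t-V_0 .
\end{equation}

\section{Poles of the Pleba\'nski potential}\label{s4}

In \S\ref{s4}--\S\ref{s6} we work with a Joyce structure in period coordinates. Near a general point of a polar component $\varphi=0$ we have $W=a\varphi^{-k}+c\log\varphi$, with $a$ holomorphic and $c$ a function on $M$. Either $k\ge1$ and $a\neq0$ at the point, or $k=0$ and $c\ne0$.

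\begin{lemma}\label{lines}
Let $D$ be the polar divisor in a general fibre, and let $\theta$ be a general point of $D$. Then $D$ contains the straight line through $\theta$ which is $\omega$-orthogonal to $T_\theta D$.
\end{lemma}
\begin{proof}
The quadratic term in (\ref{heav}) is the symplectic pairing of $\He e$ with $\He e'$. Evaluate this tensor on vertical fields with $e(\varphi)=1$ and $e'(\varphi)=0$. The coefficient of $\varphi^{-2k-3}$ is $\operatorname{Hess}\varphi(X_\varphi,e')$ multiplied by $-k^2(k+1)a^2$, or by $-c^2$ if $k=0$. The other terms in (\ref{heav}) have poles of order at most $k+2$. So $\operatorname{Hess}\varphi(X_\varphi,\cdot)$ vanishes on $TD$. This says that the hyperplane $TD$ is constant along the integral curves of $X_\varphi$ in $D$. As $X_\varphi$ spans its $\omega$-orthogonal, these curves are straight.
\end{proof}

Let $n=1$ until the end of \S\ref{s5}. The polar set of a general fibre is then a union of lines. Write $A=W_{xx}$, $B=W_{xy}$, $C=W_{yy}$ and $\Delta=AC-B^2$. The heavenly equation is $\Delta\equiv W_{xt}-W_{ys}$, so
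\begin{equation}\label{ABC}
A_y=B_x,\qquad B_y=C_x,\qquad\Delta_x=A_t-B_s,\qquad\Delta_y=B_t-C_s .
\end{equation}
Put $\kappa=B/C$, $Y=\p_x-\kappa\p_y$ and $\epsilon=C^{-1}(\Delta/C)_y$. The first two equations in (\ref{ABC}) imply
\begin{equation}\label{char}
Y\kappa=\epsilon,\qquad Y(1/C)=-\kappa_y/C,\qquad Y(\kappa_y/C)=\epsilon_y/C .
\end{equation}

Use linear coordinates in which a polar line is $y=0$. If $k\ge1$, the coefficient of $y^{-2k-2}$ in the heavenly equation gives $(k+1)aa_{xx}=ka_x^2$ on the line. Hence, for all $k\geq0$,
\begin{equation}\label{lead}
\text{the leading coefficient of $\He$ along a polar line has the form }(c_1x+c_2)^{k+1}.
\end{equation}

\begin{lemma}\label{parallel}
The polar lines in a very general fibre are parallel.
\end{lemma}
\begin{proof}
Otherwise a polar line meets the lattice translates of another in infinitely many points. By (\ref{lead}) its leading coefficient is non-zero at one of them, say $\theta_0(z)$. Expand $W=\sum_{j\ge m}W_j$, where the gradient of $W_j$ is rational and homogeneous of degree $j-1$ in $\theta-\theta_0$, and the gradient of $W_m$ is non-zero. Our choice of $\theta_0$ gives $m\le0$.

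A $z$-derivative lowers degrees by at most one, and $2m-4<m-2$. So the Hessian of $W_m$ is degenerate. Its kernel is constant along its own integral curves by (\ref{char}), and along rays by homogeneity. It is not radial, because the Hessian maps $\theta-\theta_0$ to $(m-1)dW_m$. The kernel is therefore constant. In suitable linear coordinates centred at $\theta_0$, which may depend on $z$, the Hessian of $W_m$ is $cy^{m-2}dy^2$ with $c\ne0$.

For $j>m$, the part of degree $m+j-4$ of the heavenly equation expresses $cy^{m-2}\p_x^2W_j$ as a differential polynomial in the gradients of the $W_i$ with $i<j$. By induction all the gradients are polynomials in $x,y,y^{-1}$. So $y=0$ is the only polar line through $\theta_0$, which is a contradiction.
\end{proof}

\begin{lemma}\label{real}
Suppose that $\p_e\He=0$ for a real constant vector $e\ne0$, or that a polar line has real direction for all $z$. Then the structure is of type {\rm(1)} in Theorem {\rm\ref{thmC}}.
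\end{lemma}
\begin{proof}
Let $\p_e\He=0$. If $e$ has irrational slope, then $\He$ is a meromorphic function of one fibre variable with a non-discrete group of periods. It is constant on the fibres, and vanishes as it is odd. Otherwise use $SL_2(\Z)$ to make $\p_e=\p_x$. By (\ref{ABC}), $A$ and $B$ are constant on the fibres, so they vanish, and $C_s=0$. Homogeneity gives $W_y=\alpha(y)/t$. The function $\alpha$ is even and $\alpha'$ is periodic, so $\alpha$ is periodic.

Now take a polar line of real direction. Its translates cannot accumulate, so the direction is rational and we may take $\varphi=y-b(z)$. The leading coefficient (\ref{lead}) is periodic in $x$, hence constant. Write $W=c\log\varphi+\sum_{j\ge-k}W_j(z,x)\varphi^j$. The coefficient of $\varphi^{j-k-2}$ in the heavenly equation expresses $\p_x^2W_j$ as a differential polynomial in the earlier coefficients. If $k=0$ there is a further term $j(j-1)(\p_x^2W_0-b_s)W_j$, but it vanishes by the equation for $j=0$. By induction all the $W_j$ are polynomials in $x$. The Laurent coefficients of $\He$ are thus polynomial and periodic, so $\p_x\He=0$.
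\end{proof}

In the remaining cases the polar set is empty, or consists of parallel lines $y-\tau(z)x=\mathrm{const}$ with $\tau$ non-real. In the second case it is pulled back from a family of elliptic curves. After shrinking $M$ it is given by
\begin{equation}\label{polar}
y-\tau(z)x\in\{b_1(z),\dots,b_\nu(z)\}+\Z+\tau(z)\Z ,
\end{equation}
where the $b_i$ are distinct on each curve. Reversing the sign of $\omega$ if necessary, we take $\im\tau>0$.

\section{Growth along the fibres}\label{s5}

Where $\He$ is very large, the heavenly equation forces it to be nearly degenerate, so that the graph of $W$ is nearly ruled. We show that periodicity is compatible with this only if $\He$ depends on a single real linear form.

Let $N$ bound the pole order of $\He$ along (\ref{polar}). Let $d$ be the minimum of $1$ and the distance, within the fibre, to the polar set. We write $|\He|$ for the largest modulus of an entry.

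\begin{prop}\label{growth}
Let $n=1$, and let the polar set be empty or of the form {\rm(\ref{polar})}. Then either $\p_e\He=0$ for a real constant vector $e\ne0$, or $|\He|d^N$ is bounded over a ball in $M$ by a polynomial in $|\im\theta|$.
\end{prop}
\begin{proof}
Scale the norm on $M$ so that $M$ contains a ball $|z-z_*|\le2$, and assume that there is no polynomial bound over $|z-z_*|\le1$. We fix a large integer $m$, then a number $\eta>0$ which is small in terms of $m$, and then let $r\to\infty$. The letter $c$ denotes positive constants which do not depend on $m,\eta,r$.

\smallskip
\emph{Step 1: a point where $\He$ is large.} For $0\le\sigma\le1$ put
\[
G_\sigma=\{|z-z_*|\le1+\sigma,\ |\im\theta|\le r(1+\sigma)\},\qquad R(\sigma)=\sup_{G_\sigma}|\He|d^N .
\]
The supremum is finite by periodicity. By assumption $R(0)\ge r^{1/\eta}$ for arbitrarily large $r$. As in Borel's growth lemma, there is $\sigma\le1/2$ such that
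\[
R(\sigma+4\delta)\le2R,\qquad\text{where}\quad R=R(\sigma),\quad\delta=R^{-\eta}\le1/r .
\]
Indeed, otherwise the sequence $\sigma_0=0$, $\sigma_{i+1}=\sigma_i+4R(\sigma_i)^{-\eta}$ stays below $1/2$ while $R(\sigma_i)\to\infty$. Put
\[
Q=\delta^{-m},\qquad G'=G_{\sigma+2\delta}\cap\{d\ge\delta^6\},\qquad G''=G_{\sigma+3\delta}\cap\{d\ge\delta^7\}.
\]
Thus $Q$ is a large power of $1/\delta$ and a small power of $R$. By Cauchy's estimates, $\He$ and its first three derivatives are at most $\delta^{-c}R$ on a region slightly larger than $G''$. By (\ref{ABC}) so are the first and second fibre derivatives of $\Delta$. Integrating along paths of length $O(r)$ from a fixed compact set gives $|\Delta|\le\delta^{-c}R$ on $G''$.

There is a point $o\in G_{\sigma+\delta}$ with $d(o)\ge\delta^2$ and $|\He(o)|\ge R/2$. To find it, take a point of $G_\sigma$ with $|\He|d^N\ge R/2$. If $d<\delta^2$ there, apply the maximum principle to $|\He|d^N$ on the disc of radius $\delta^2$ normal to the nearest polar line. Interchanging the coordinates if necessary, we have $|C(o)|\ge|A(o)|$. The bound on $\Delta$ then gives $|C(o)|\ge R/4$ and $|\kappa(o)|\le2$.

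\smallskip
\emph{Step 2: the ruling.} Let $o'$ be within $\delta^c$ of $o$, so that $|C(o')|\ge R/10$, $|\kappa(o')|\le3$, $|\kappa_y(o')|\le\delta^{-c}$ and $d(o')\ge\delta^2/2$. Let $\ell(o')$ be the complex line through $o'$ in its fibre with $dy=-\kappa(o')dx$. Along any path in $\ell(o')\cap G'$ which starts at $o'$ and has length at most $Q^4$, we claim that
\begin{equation}\label{ruling}
\kappa=\kappa(o')+O(R^{-1/2}),\qquad\frac{C(o')}{C}=1-\kappa_y(o')\big(x-x(o')\big)+O(R^{-1/2}).
\end{equation}
In particular $|C|\ge 2R/Q^5$ on the path.

To see this, follow the integral curve of $Y$ over the same path in the $x$-plane. While it lies in $G''$ and $|C|\ge R/Q^5$, both $\epsilon$ and $\epsilon_y$ are $O(R^{-9/10})$. Integrating (\ref{char}) gives (\ref{ruling}) on the curve, and shows that the curve stays within $R^{-4/5}$ of the path. So the two conditions persist to the end. The derivative bounds transfer (\ref{ruling}) to the path.

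We apply this to segments in $\ell(o')\cap G_{\sigma+3\delta/2}$, modified to avoid the poles. If the angle between $\ell(o')$ and the polar lines is at least $\delta^4$, then $\ell(o')$ meets $\{d<3\delta^6\}$ in disjoint discs of radius $O(\delta^2)$. We go round their boundaries, stopping early if the end of the segment lies in a disc. This at most doubles the length. If the angle is less than $\delta^4$, a segment of length $O(r)$ needs no modification, since $d$ changes along it by $O(\delta^3)$.

\smallskip
\emph{Step 3: the slope is nearly rational.} Suppose that $|\im\kappa(o)|\ge Q^{-2}$. Then $\ell(o)$ meets $\{\im\theta=0\}$ at distance $O(rQ^2)$ from $o$. The distance is $O(r)$ if $\ell(o)$ is nearly parallel to the polar lines. At the end of the modified segment $|C|\ge R/Q^5$. But $\im\theta$ is bounded there, so $|\He|=O(\delta^{-6N})$. This is a contradiction.

By Dirichlet's theorem there are therefore integers $l,l'$ with $1\le l\le Q$ such that $\mu=l\kappa-l'$ satisfies $|\mu(o)|\le2/Q$. Consider the slice
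\[
x=x(o),\qquad|y-y(o)|\le2w,\qquad|z-z(o)|\le R^{-1/4},
\]
where $w\le\delta^7$. We have $|\mu|\le3/Q$ where $y=y(o)$. Take a point $o'$ of the slice with $|\mu(o')|\le10/Q$, and follow $\ell(o')$ until $x$ has increased by $l$. Modulo the lattice, the end point is $o'$ with $y$ replaced by $y-\mu(o')$. Comparing the two values of $C$ by (\ref{ruling}) gives
\[
|\mu_y(o')|=l|\kappa_y(o')|\le\delta^{-c}/Q .
\]
For a suitable $w=\delta^c$ it follows by continuity that this bound, and the bound $|\mu|\le4/Q$, hold on the whole slice.

\smallskip
\emph{Step 4: $\He$ is nearly constant along the closed direction.} Replace $y$ by $y+(l'/l)x$ and $t$ by $t+(l'/l)s$. The equations (\ref{ABC}) are unchanged, $\He$ has period $l$ in $x$, and $\kappa$ becomes $\mu/l$. In the cylinder $x\in\C/l\Z$, $y=y(o)$, $z=z(o)$, take the real circle through $o$ and modify it as in Step 2 to a loop $\Gamma$. For $0<\rho\le1$ put
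\[
T_\rho=\{\operatorname{dist}(x,\Gamma)\le w,\ |y-y(o)|\le\rho w,\ |z-z(o)|\le\rho R^{-1/4}\}.
\]
Since $1/Q\ll w$, Rouch\'e's theorem shows that each point of $T_1$ lies on a line $\ell(o')$ with $o'$ in the slice. So (\ref{ruling}) and the identity $A/C=\kappa^2+\Delta/C^2$ give
\[
|C|\ge R/20,\qquad B/C=O\big((lQ)^{-1}\big),\qquad A/C=O\big((lQ)^{-2}\big)\qquad\text{on }T_1 .
\]
The increments of $W_x$ and $W_y$ under $x\mapsto x+l$ do not depend on $\theta$. So the averages $\bar A=l^{-1}\oint_\Gamma A\,dx$ and $\bar B=l^{-1}\oint_\Gamma B\,dx$ are functions of $z$. Averaging the third equation in (\ref{ABC}) gives $\bar A_t=\bar B_s$. The functions $a=A-\bar A$ and $b=B-\bar B$ therefore satisfy
\begin{equation}\label{osc}
Ca_x=2Ba_y-Ab_y+a_t-b_s,\qquad b_x=a_y .
\end{equation}
Let $I(\rho)$ be the supremum of $|a|+|b|/(lQ)$ on $T_\rho$. A function $f$ with average zero satisfies $\sup|f|\le O(l)\sup|f_x|$ on $T_\rho$. Estimating the right sides of (\ref{osc}) by Cauchy's inequality in $y$ and $z$, we find
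\[
I(\rho-h)\le O\big((Qwh)^{-1}\big)\,I(\rho).
\]
Take $h=Q^{-1/2}$, so that the factor is less than $1/3$, and iterate from $I(1)\le R^2$ down to $\rho=1/2$. The entries of $\p_x\He$ are $a_x,a_y,b_y$. In the coordinates used before Step 4, and with $e=(1,-l'/l)$, we conclude that
\[
|\p_e\He|\le\exp(-Q^{1/3})\quad\text{on the ball of radius $1/R$ about $o$.}
\]

\emph{Step 5: propagation.} Let $\vartheta$ be a product of Jacobi theta functions with simple zeros on (\ref{polar}), or $1$ if there are no poles. The matrix $f=\vartheta^{N+1}\p_e\He$ is holomorphic. On the convex set $G_{\sigma+3\delta}\cap\{|\operatorname{Re}\theta|\le r\}$ we have $|\vartheta|\le d\exp O(r^2)$, and hence $\log|f|\le\delta^{-c}$. We may assume that $\operatorname{Re}\theta(o)$ is bounded.

After dividing $\theta$ by $r$, the convex set has inner and outer radii of order one, and $o$ is at distance at least $\delta$ from its boundary. Use Hadamard's three-circles theorem once to pass from radius $R^{-2}$ to radius $\delta/2$ about $o$. Then use it along a chain of $O(\log(1/\delta))$ balls of geometrically growing radii which leads to $(z_*,0)$. This gives
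\[
\log|f|\le\delta^{-c}-\delta^cQ^{1/3}
\]
on a neighbourhood of $(z_*,0)$ which does not depend on $r$. For large $m$ the right side tends to $-\infty$ as $r\to\infty$. The real vectors $e$ stay bounded and away from zero, and any limit of them satisfies $\p_e\He=0$.
\end{proof}

An entire periodic function of polynomial growth is constant. Also, $d$ is constant along the lines $y-\tau x=\mathrm{const}$. So Lemma \ref{real}, Proposition \ref{growth} and Liouville's theorem prove the following.

\begin{prop}\label{dich}
If $n=1$ and the Joyce structure is not of type {\rm(1)}, then it has a non-empty polar set {\rm(\ref{polar})}, and $\He$ is a polynomial in $x$ with coefficients meromorphic in $z$ and $y-\tau x$.
\end{prop}

\section{Algebraic Joyce structures}\label{s6}

We return to general $n$. Let $\tau$ be a holomorphic map from $M$ to the Siegel upper half-space, and put $u=y-\tau x$. The lattice acts by $(x,u)\mapsto(x+m,u+m'-\tau m)$ with $m,m'\in\Z^n$. The quotient $T_zM/\Z^{2n}$ is the universal vector extension of the abelian variety $\cA_z=\C^n/(\Z^n+\tau\Z^n)$ by the Lagrangian subspace $\cF_z=\{u=0\}$. We call $\cF$ the Hodge bundle.

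\begin{defn}\label{defalg}
A Joyce structure is algebraic if, for some such $\tau$, the matrix $\He$ is a rational function of $x$ with coefficients meromorphic in $(z,u)$.
\end{defn}

In this section the hypotheses of Theorem \ref{thmB} are in force, and $(x,u)$ are the fibre coordinates. Since $\tau$ is symmetric, $\{f,g\}=f_x\cdot g_u-f_u\cdot g_x$. It suffices to prove identities for very general $z$. Degrees are degrees in $x$, and $f^{(k)}$ is the part of $f$ of degree $k$.

\subsection{Polynomial dependence}
\begin{lemma}
$W$ is a polynomial in $x$.
\end{lemma}
\begin{proof}
The polar divisor $D$ in the universal extension is algebraic. So it contains the Zariski closure of the line in Lemma \ref{lines}, which is a coset of a connected algebraic subgroup $G$. Suppose the line is not tangent to $\cF_z$. Since $\cA_z$ is simple, $G$ surjects onto $\cA_z$, and the kernel is a vector group. Then $\pi_1(G)$ surjects onto $\Z^{2n}$, so the Lie algebra of $G$ contains the lattice and $G$ is the whole group. This is impossible. Hence the line is tangent to $\cF_z$, and its $\omega$-orthogonal $TD$ contains $\cF_z$. So $D$ is a union of cosets of $\cF_z$, and $\He$ has no poles on a general coset.
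\end{proof}

The top-degree part of a periodic polynomial in $x$ has coefficients which are functions on $\cA_z$. The next lemma expresses the fact that the extension does not split.

\begin{lemma}\label{split}
Let $f(x,u)$ be meromorphic, periodic, polynomial in $x$ and non-constant. Then $\p_uf\ne0$. If $\p_uf$ has degree $k$, then $\deg f\le k+1$, and $(\p_uf)^{(k)}$ depends on $u$.
\end{lemma}
\begin{proof}
Let $r=\deg f$. If $f^{(r)}$ depends on $u$, then it is not affine in $u$, being periodic. So $k=r$ and we are done. Otherwise $r\geq1$ and
\[
f^{(r-1)}(x,u+m'-\tau m)-f^{(r-1)}(x,u)=-m\cdot\p_xf^{(r)} .
\]
If $f^{(r-1)}$ were affine in $u$, the case $m=0$ would make it independent of $u$, and then $\p_xf^{(r)}=0$. So it is not affine, and $k=r-1$.
\end{proof}

\subsection{The foliation}
\begin{proof}[Proof of Theorem \ref{thmB}]
Use the frame $e_a=\p_{s^a}+\tau_{ab}\p_{t^b}$, $e'_i=\p_{t^i}$ of $TM$. The $e_a$ span $\cF$, and $[e_a,e_b]=N_{ab}^ie'_i$ for some functions $N_{ab}^i$. Let these fields act on $X$ with $(x,u)$ fixed. Then $h_{e_a}=e_a+X_{F_a}$ and $h_{e'_i}=e'_i+X_{G_i}$, where
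\[
F_a=W_{x^a}-\tfrac12x^Te_a(\tau)x,\qquad G_i=W_{u^i}-\tfrac12x^Te'_i(\tau)x .
\]
The heavenly equations include
\begin{align}
\{F_a,F_b\}&\equiv N_{ab}^iG_i+e_bF_a-e_aF_b,\label{I}\\
\{F_a,G_i\}&\equiv-e'_i(\tau_{ak})G_k+e'_iF_a-e_aG_i .\label{II}
\end{align}
Let $r=\max(3,\deg W)$, $f_a=F_a^{(r-1)}$ and $g_i=G_i^{(r)}=\p_{u^i}W^{(r)}$. Then $f_a=\p_{x^a}W^{(r)}$, apart from an extra term independent of $u$ when $r=3$. Euler's identity gives
\begin{equation}\label{euler}
x^a\p_{u^i}f_a=rg_i .
\end{equation}
We shall show that $g$ and $f$ vanish.

\smallskip
\emph{Vanishing of $g$.} The top-degree parts of (\ref{I}) and (\ref{II}) are
\[
\{f_a,f_b\}=N_{ab}^ig_i\quad(r=3),\qquad\{f_a,f_b\}=0\quad(r>3),\qquad\{f_a,g_i\}=0 .
\]
Consider an integral curve of the vertical field $x^aX_{f_a}$, with parameter $\sigma$. Along it $g$ is constant, and $\dot x=-rg$ by (\ref{euler}), so $x$ is affine in $\sigma$. Next, $\dot f_b$ is $x^aN_{ab}^ig_i$ or zero, so $f$ is polynomial in $\sigma$. Finally $\dot u^b=x^a\p_{x^b}f_a$ differs from $(r-1)f_b$ by a polynomial in $x$ with constant coefficients. So $u$ is polynomial in $\sigma$ as well.

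Suppose that $g\ne0$. By (\ref{euler}) $f$ depends on $u$, so we can start at a regular point where $g\ne0$ and $\dot u\ne0$. We use the following theorem of Ax \cite{Ax} (see also \cite{Ki}): if $u(\sigma)$ is a non-constant analytic germ in the Lie algebra of an abelian variety of dimension $n$, and $\exp u(\sigma)$ lies in no translate of a proper abelian subvariety, then $\C(u,\exp u)$ has transcendence degree at least $n+1$ over $\C$. As our $u$ is polynomial and $\cA_z$ is simple, the curve $(\sigma,\exp u(\sigma))$ is Zariski dense in $\C\times\cA_z$. The function
\[
(\sigma,u)\mapsto f(x(\sigma),u)-f(x(\sigma),u(\sigma))
\]
is rational on $\C\times\cA_z$ and vanishes on this curve, so it is zero. Thus $f(x(0),u)$ is independent of $u$, which contradicts (\ref{euler}). Hence $g=0$, and $f$ is independent of $u$.

\smallskip
\emph{Vanishing of $f$.} Suppose that $f\ne0$. Let $k$ and $k'$ be the degrees of the matrices $W_{uu}$ and $W_{xu}$, where the zero matrix has degree $0$. Then $k'\le r-2$ because $g=0$, and $k'\le k$ by Lemma \ref{split}. Differentiate (\ref{II}) with respect to $u^j$. The right side then has degree at most $k$. The left side is
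\[
\p_xF_a\cdot\p_uW_{u^iu^j}-\p_uF_a\cdot\p_xW_{u^iu^j}+\{W_{x^au^j},G_i\},
\]
and its last two terms have degree at most $k+r-3$. The part of degree $k+r-2$ is therefore
\[
\p_xf_a\cdot\p_uW^{(k)}_{u^iu^j}=0 .
\]
For general $x$ some $\p_xf_a$ is a non-zero constant vector field on $\cA_z$, and its orbits are Zariski dense. So $W^{(k)}_{uu}$ is independent of $u$. If $k\ge1$, this contradicts Lemma \ref{split} for an entry of $W_{xu}$ whose $u$-derivative has degree $k-1$. So $W_{uu}$ is constant on the fibres. Applying Lemma \ref{split} to $W_{xu}$, and then to $W_{xx}$, shows that $\He$ is constant on the fibres. As $\He$ is odd the structure is trivial, contrary to assumption.

\smallskip
Hence $f=0$. This forces $r=3$ and $\p_{x^a}W^{(3)}=\tfrac12x^Te_a(\tau)x$. So $e_a(\tau_{bc})$ is totally symmetric, and $N_{ab}^i=e_a(\tau_{bi})-e_b(\tau_{ai})=0$. Thus $\cF$ is integrable and the $h_{e_a}$ commute. Since $F_a$ is affine in $x$, the bracket $[\p_{x^b},h_{e_a}]$ is the Hamiltonian field of a function of $(z,u)$, so it lies in the span of the $\p_{x^c}$. Therefore $\cB=\operatorname{span}\{\p_{x^a},h_{e_a}\}$ is integrable. It is hyper-Lagrangian because $\cF$ is Lagrangian, and it projects to $\cF$.
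\end{proof}

\section{The classification}\label{s7}

Take a Joyce structure with $n=1$ which is not of type (1). By Proposition \ref{dich} and Theorem \ref{thmB} it has a projectable hyper-Lagrangian foliation $\cB$. This is determined by the direction $\cF$ of the polar lines, so it is preserved by the lattice, the homothety and $\iota$.

From now on $(E,t)$ are Darboux coordinates with $\cF=\ker dt$, and $(x,y)$ are their fibre coordinates, as in \S\ref{s3}. A lattice vector $\gamma$ defines the linear function $z_\gamma=\omega(\gamma,z)$ of the period coordinates, and its components are
\begin{equation}\label{lattice}
y_\gamma=\p_Ez_\gamma,\qquad x_\gamma=-\p_tz_\gamma .
\end{equation}
The curve $\cA_z$ is the $y$-plane modulo the $y_\gamma$. For a basis of the lattice,
\begin{equation}\label{area}
dz_1\wedge dz_2\quad\text{is a non-zero constant multiple of}\quad dt\wedge dE .
\end{equation}
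The function $K$ of (\ref{K}) is meromorphic on the family $\cA$. There are three cases.

\subsection{The isotrivial case}
Suppose that $K=0$. Then $h_Ey=W_{xx}$ is constant on the fibres, and the lattice invariance of $h_E$ gives $\p_Ey_\gamma=0$. So $z_\gamma=y_\gamma(t)E+c_\gamma(t)$. By (\ref{area}) the Wronskian of $y_1(t)$ and $y_2(t)$ vanishes, so $\tau$ is constant.

We may therefore take for $(E,t,x,y)$ the linear coordinates which are called $(s,t-\tau s,x,u)$ in Theorem \ref{thmC}. Then $W_{xx}=0$, since it is odd. By (\ref{ABC}) and homogeneity, $W_x=\beta(y)/t$ with $\beta$ even and $\beta'$ elliptic, so $\beta$ is elliptic. The heavenly equation is now $\p_EW_y\equiv(\beta'^2-\beta)/t^2$. Together with homogeneity this gives the formula in (2), for some meromorphic $\alpha$. Parity and periodicity say that $\alpha$ is even and $\alpha'$ is elliptic, so $\alpha$ is elliptic.

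\subsection{The null case}
If $K\ne0$ we have Newton coordinates near a general point. Suppose first that $V'=0$. After a shift of $E$ we have $V=0$ and $p=\sqrt{2E}$. By (\ref{frame}), $q-py$ is a function on $M$, so $q$ extends to all of $TM$. A lattice vector translates $q$ by $py_\gamma$. This is a first integral of $\cB$ defined on $M$, hence a function $g_\gamma(t)$. Therefore $z_\gamma=g_\gamma(t)p+c_\gamma(t)$, and by (\ref{area}) the Wronskian of $g_1,g_2$ is a non-zero constant. Using (\ref{law}) with $\tilde q=q/g_1$, and rescaling $t$, we arrange that $(g_1,g_2)=(1,t)$.

The involution $\iota$ fixes $t$ and $p$, and it reverses the sign of $\lambda$. By (\ref{law}) it acts as $q\mapsto g(t)-q$, and a shift of $q$ makes $g=0$. The homothety preserves the modulus $t$ and commutes with $\iota$, so it fixes $q$. Since it rescales $\lambda$, we get $V_1'=0$. By (\ref{frame}) $V_0'=-h_t^2q$ is an odd elliptic function of $q$, and by (\ref{W}) it has no residues. So $V_0$ is even and elliptic. This is row VI.

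\subsection{Quadratic differentials on the sphere}
Suppose that $K\ne0$ and $V'\ne0$. Let $\mathbb K$ be the field of periodic meromorphic functions on $TM$ which are constant along $\cB$. Its elements are functions on $\cA$, and locally they are functions of $(t,q)$. It contains $V=E-1/(2K)$.

Restriction to a level set of $E$ embeds $\mathbb K$ in the function field of an elliptic curve over the meromorphic functions of $t$. After shrinking $M$, it is therefore the function field of a holomorphic family of compact curves $\cC_t$, and there are non-constant maps $\rho:\cA_{t,E}\to\cC_t$. We shrink $M$ until the degree of $\rho$ is minimal, so that further shrinking does not change $\cC$. Since $V'^2=K(\p_yV)^2$ lies in $\mathbb K$, the expression $dq^2=dV^2/V'^2$ is a rational quadratic differential on $\cC_t$.

\begin{lemma}\label{quartic}
The curve $\cC_t$ is $\CP^1$, and $dq^2=d\xi^2/\Pi$, $V=\Pi_1/\Pi$ for binary quartics $\Pi,\Pi_1$ such that $E\Pi-\Pi_1$ has simple roots for general $E$. There is an involution $\sigma$ of $\cA_{t,E}$ with $\rho\sigma=\rho$ and $\sigma^*dy=-dy$.
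\end{lemma}
\begin{proof}
The differential $\psi=dq^2/(2(E-V))$ pulls back to $dy^2$. If $\psi$ has order $k$ at a point over which $\rho$ has ramification index $m$, then $m(k+2)=2$. So $\psi$ has no zeros and only simple poles. For general $E$ it has a pole where $V=E$. Hence $\cC_t=\CP^1$, and $1/\psi$ is a quartic with simple roots which is affine in $E$. The map $\rho$ lifts to an unramified map onto the double cover defined by $\psi$, and the covering involution lifts to $\sigma$.
\end{proof}

\begin{lemma}\label{periods}
The function $V_1$ is rational on $\cC_t$. The form $p\,dq$ has no residues on $\cA_{t,E}$, and its period over $\gamma$ is $z_\gamma$.
\end{lemma}
\begin{proof}
By (\ref{frame}), the form $\chi=p(dq-v\,dt)$ annihilates $h_E,h_t,\p_x$ and takes the value $1/K$ on $\p_y$. So it is meromorphic and periodic on $TM$. Moreover $d\chi=\Omega_1+dV_1\wedge dt$. Hence $V_1'/V'\in\mathbb K$, and $V_1'dq$ is a rational form on $\cC_t$.

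Take a loop $\Gamma$ in $\cA_{t,E}$ of class $\gamma$ which avoids the poles, and lift it to $T_zM/\Z^2$. Stokes' theorem and (\ref{lattice}) give
\[
d\oint_\Gamma p\,dq=dz_\gamma-\Big(\oint_\Gamma V_1'dq\Big)dt .
\]
When $\Gamma$ is replaced by $\sigma\Gamma$, the last term is unchanged and the other two change sign. So the last term vanishes for all $\Gamma$. Thus $V_1'dq$ is exact on $\cA_{t,E}$, and by taking the trace it is exact on $\cC_t$. Also $\oint_\Gamma p\,dq-z_\gamma$ is constant. By (\ref{law}) the restriction of $p\,dq$ to the fibres does not depend on the Newton coordinates, so it has weight one under the homothety. The constant is therefore zero. Small loops give the statement about residues.
\end{proof}

At a root of $\Pi$ of multiplicity $m$, the differential $p^2dq^2=2(E\Pi-\Pi_1)d\xi^2/\Pi^2$ has a pole of order $2m$ or $2m-1$. Order two is excluded by Lemma \ref{periods}. If $\Pi$ had four simple roots, they would thus be roots of $\Pi_1$, and $V'$ would vanish. A M\"obius transformation therefore makes $\Pi$ proportional to $1$, $\xi$, $\xi^2$ or $\xi^2-1$. Up to an affine change of $q$ the possibilities are as follows.
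\begin{itemize}
\item $\xi=q$, and $V$ has degree $3$ or $4$. Translate $q$ to remove the subleading term. In degree $4$ the residue vanishes exactly when there is no linear term.
\item $\xi=q^2$, and $V$ has degree $2$ or $3$ in $\xi$. For $V=a\xi^3+b\xi^2+c\xi+\mathrm{const}$ with $a\neq0$, the residue vanishes exactly when $b^2=4ac$.
\item $\xi=e^q$, and $V$ is a Laurent polynomial in $\xi$ with poles of order $1$ or $2$ at $0$ and at $\infty$. If $\xi^{\pm2}$ occurs, the residue vanishes exactly when $\xi^{\pm1}$ does not.
\item $\xi=\cosh q$, and $V$ has degree $1$ or $2$ in $\xi$. In degree $2$ the residue vanishes exactly when there is no linear term.
\end{itemize}
Normalise the coefficients by scaling $q$ in the first two cases, and by translating it in the third. We obtain
\begin{equation}\label{model}
2(E-V)dq^2=2\big(\tilde E-\tilde V(\tilde t,\tilde q)\big)d\tilde q^2,
\end{equation}
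with $\tilde V$ in one of the first nine rows of Table \ref{tab}. Here $\tilde t=\tilde t(t)$, $d\tilde q^2=\mu(t)dq^2$ and $\tilde E=(E-c(t))/\mu(t)$. It remains to identify the time variable.

\begin{lemma}\label{bilinear}
In the first nine rows of Table {\rm\ref{tab}}, the function $V_t$ on $\Sigma$ has poles, and its principal parts are $-c/(y-y_0)^2$ with numerical constants $c>0$. The periods of $p\,dq$ satisfy {\rm(\ref{area})}.
\end{lemma}
\begin{proof}
The equation $(dq/dy)^2=2(E-V)$ gives $c=2,1,1/4$ for the three polynomial potentials, and $c=4/k^2$ where $V$ grows like $e^{\pm kq}$. There are no residues, since $V_t\,dy=-\p_t(p\,dq)$. Now apply Riemann's bilinear relation to $\p_E(p\,dq)=dy$ and $\p_t(p\,dq)$.
\end{proof}

By Lemmas \ref{periods} and \ref{bilinear}, $d\tilde t\wedge d\tilde E$ is a non-zero constant multiple of $dt\wedge dE$. So $d\tilde t/dt=c\mu$ for a constant $c\neq0$, and by (\ref{law}) the pair $(\tilde t/c,\tilde q)$ extends to Newton coordinates. Rescaling the time brings the potential to $c^{-2}\tilde V$, at the cost of a constant factor in $\Omega(\lambda)$. The flow of $\cE$ is of the form (\ref{law}) and removes the factor $c^{-2}$. We may thus assume that $V$ is as in Table \ref{tab}, with $\xi(q)\in\mathbb K$.

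\subsection{The lower-order terms}
By (\ref{frame}) we have $h_t\xi=\xi'v$ and $h_t^2\xi=\xi''v^2-\xi'V_0'$. Since $\xi''/\xi'^2$ is rational in $\xi$, it follows that $\xi'V_0'\in\mathbb K$. So $V_0'dq$ is a rational form on $\cC$.

The only possible multivalued terms in (\ref{W}) are logarithms. Let $\varrho$ be the residue of $U\,dy$ at a point of $\Sigma$. Then $W_x$ and $W_y$ are meromorphic exactly when
\[
\varrho_E=0,\qquad\varrho_t=\operatorname{Res}V_0'dq
\]
at every point. The residues of $S_t\,dy$ are constant by Lemma \ref{bilinear}. Those of $V_1dy$ are odd under $\sigma$, and those of $V_0'dq$ are even. So the conditions are equivalent to (c) together with the rationality of $V_0$.

By (\ref{law}), the homothety induces a vector field $\cE'=f(t)\p_t+(\frac12f'q+g(t))\p_q$ on the $(t,q)$-plane. As $p\,dq$ has weight one, $\cE'V+f'V-2V$ is independent of $q$. Comparing coefficients in each row gives $\cE'=\cE$. The homothety rescales $\lambda$ in the equation $\ddot q=-\lambda^2V'-\lambda V_1'-V_0'$, and this is condition (a).

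Finally, $\iota$ preserves $\mathbb K$, $V$ and $dq^2$. It induces an automorphism $j:q\mapsto\pm q+g(t)$ of $\cC$, and $g$ is constant because $V$ is preserved. Since $\iota$ reverses the sign of $\lambda$, we obtain condition (b). This proves the first part of Theorem \ref{thmC}.

\subsection{Existence}
Types (1) and (2) satisfy the axioms by substitution. Take data of type (3), and let $M$ be a small general open set in the $(t,E)$-plane. The periods $z_\gamma$ of $p\,dq$ satisfy (\ref{area}). This is Lemma \ref{bilinear} in the first nine rows, and in row VI the periods are $p$ and $tp$.

The functions (\ref{xy}) bring the pencil to the form (\ref{Om}). By the residue computation above, the derivatives (\ref{W}) are meromorphic on all of $TM$. Continuation round a cycle $\gamma$ preserves the pencil and translates $(x,y)$ by (\ref{lattice}). So the structure is periodic.

By (b), the map $(q,p,v)\mapsto(j(q),-j'p,j'v)$ pulls $\Omega(\lambda)$ back to $\Omega(-\lambda)$, and it covers the identity of $M$. It is therefore the fibrewise reflection in a section which is Lagrangian for $\Omega_1$. Choose the constant in $S$ so that this is the zero section. By (a), $\cE$ lifts to a vector field which commutes with the reflection and gives the weights $2,1,0$ to $\pi^*\omega,\Omega_1,\Omega(0)$. It gives weight one to the $z_\gamma$. Its difference from $z\cdot\p_z$ is vertical, preserves $\Omega_1$ and vanishes on the zero section, so it is zero. Thus all the axioms hold, and the proof of Theorem \ref{thmC} is complete. \qed

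\section{Outlook}

For structures of Painlev\'e type the axioms determine the spectral curves, but they leave functional freedom in $V_0$ and $V_1$. In row I the choice $V_0=V_1=0$, with zero section at $q=\infty$, is the $A_2$ structure of \cite{BM}. The choice
\[
V_1=0,\qquad V_0=c\,\frac{t-3q^2}{(3q^2+t)^2},\qquad c\in\C,
\]
gives a family of Joyce structures on the whole of the same base. By (\ref{W}) it changes $W$ by $O(y^5)$ along the zero section. So the third derivatives of $W$ there, from which the linear data of \cite{B3} are built, do not depend on $c$. A characterisation of the structures which encode Donaldson--Thomas invariants must therefore use more than these data, for instance the position of the poles or the Painlev\'e property of the flows. We have not computed the Stokes data of the new structures.

In higher dimensions we have assumed algebraicity, and we have not obtained a list. Theorems \ref{thmA} and \ref{thmB} reduce the algebraic case with simple fibres to flat systems of quadratic Hamiltonians. Rank two isomonodromy provides such systems, and it is natural to ask which others give Joyce structures.

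\begin{thebibliography}{99}
\bibitem{Ax} J. Ax, \emph{Some topics in differential algebraic geometry I: analytic subgroups of algebraic groups}, Amer. J. Math. \textbf{94} (1972).
\bibitem{B3} T. Bridgeland, \emph{Geometry from Donaldson--Thomas invariants}, arXiv:1912.06504.
\bibitem{B2} T. Bridgeland, \emph{Joyce structures on spaces of quadratic differentials}, arXiv:2203.17148.
\bibitem{B4} T. Bridgeland, \emph{Joyce structures and their twistor spaces}, arXiv:2407.18229.
\bibitem{BDM} T. Bridgeland and F. Del Monte, \emph{Joyce structures and poles of Painlev\'e equations}, arXiv:2505.03429.
\bibitem{BM} T. Bridgeland and D. Masoero, \emph{On the monodromy of the deformed cubic oscillator}, Math. Ann. \textbf{385} (2023).
\bibitem{BS} T. Bridgeland and I. A. B. Strachan, \emph{Complex hyperk\"ahler structures defined by Donaldson--Thomas invariants}, arXiv:2006.13059.
\bibitem{DM} M. Dunajski and T. Moy, \emph{Heavenly metrics, hyper-Lagrangians and Joyce structures}, J. London Math. Soc. \textbf{110} (2024), arXiv:2402.14352.
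\bibitem{FJN} C. W. Fette, A. I. Janis and E. T. Newman, \emph{Algebraically special $H$-spaces}, J. Math. Phys. \textbf{17} (1976).
\bibitem{FP} J. D. Finley and J. F. Pleba\'nski, \emph{All algebraically degenerate $H$ spaces, via $HH$ spaces}, J. Math. Phys. \textbf{22} (1981).
\bibitem{Ki} J. Kirby, \emph{The theory of the exponential differential equations of semiabelian varieties}, Selecta Math. \textbf{15} (2009).
\bibitem{Ma} Yu. I. Manin, \emph{Sixth Painlev\'e equation, universal elliptic curve, and mirror of $\mathbf P^2$}, Amer. Math. Soc. Transl. Ser. 2 \textbf{186} (1998).
\bibitem{Mo} T. Moy, \emph{Joyce structures from quadratic differentials on the sphere}, arXiv:2509.05275.
\bibitem{P} J. F. Pleba\'nski, \emph{Some solutions of complex Einstein equations}, J. Math. Phys. \textbf{16} (1975), 2395--2402.
\bibitem{T} K. Takasaki, \emph{Painlev\'e--Calogero correspondence revisited}, J. Math. Phys. \textbf{42} (2001).
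\bibitem{Z} M. Zikidis, \emph{Towards Joyce structures on moduli spaces of meromorphic quadratic differentials}, PhD thesis, University of Sheffield, 2025.
\end{thebibliography}
\end{document}
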